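\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\renewcommand{\subset}{\subseteq}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\B{\mathbb{B}}
\newcommand\I{\mathcal{I}}
\newcommand\Fin{\mathrm{Fin}}
\newcommand\Esep{E_{\mathrm{sep}}}
\newcommand\EFF{E_{\Fin\times\Fin}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exh}{Exh}
\newcommand{\set}[2]{\left\{#1:\,#2\right\}}
\newcommand{\seqq}[2]{\left\langle #1:\,#2\right\rangle}

\title[Equivalence relations with no orbit invariants]{Invariants beyond $E_1$:\\ Equivalence relations with no orbit invariants}
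\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generic ergodicity, Polish group actions, Borel homomorphisms, turbulence, Polishable subgroups, analytic P-ideals, nuclear Fr\'echet spaces.}
\subjclass[2020]{Primary: 03E15. Secondary: 54H11, 46A45.}

\begin{document}

\begin{abstract}
Fix an equivalence relation $E$ on a Polish space. We determine when the orbits of some Polish group action provide a nontrivial invariant for $E$, in the sense of category, of measure, or of any ccc $\sigma$-ideal. One Borel equivalence relation decides this: $E$ is ergodic with respect to all Polish group actions if and only if it is ergodic with respect to equality of separable closed subsets of $\ell^\infty$.

We use this to find Borel equivalence relations with meager classes which are generically ergodic with respect to every Polish group action. Such a relation can be $F_\sigma$, but cannot be $K_\sigma$. The same ergodicity holds for isomorphism on a natural family of nuclear Fr\'echet spaces. For Haar measure on a compact abelian group, we show that the coset relation of a subgroup has a nontrivial orbit invariant exactly when the subgroup lies in a proper Polishable subgroup.
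\end{abstract}

\maketitle

\section{Introduction}

Suppose $E$ and $F$ are equivalence relations on $X$ and $Y$. A \textbf{homomorphism} from $E$ to $F$ is a map $f\colon X\to Y$ such that
\begin{equation*}
x\mathrel{E}x'\implies f(x)\mathrel{F}f(x').
\end{equation*}
We think of the $F$-class of $f(x)$ as an invariant of $x$. If the converse implication also holds then $f$ is a \textbf{reduction}, and the invariant is complete. We write $E\leq_B F$ when there is a Borel reduction. A problem with no complete invariants may still have many useful incomplete ones. The strongest anti-classification theorems exclude these too, by showing that every invariant of a given kind is constant on a comeager set.

The model for such results is Hjorth's theory of turbulence \cite[Chapter 3]{Hjo00}, which concerns invariants given by isomorphism types of countable structures. For a turbulent action, all such invariants are generically constant. Moreover, to see whether an action has a nontrivial invariant of this kind, it is enough to try countable sets of reals. Dynamical obstructions were later found for actions of CLI groups \cite{LP18} and of TSI groups \cite{AP21}.

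All of these are special cases of \textbf{orbit invariants}, that is, homomorphisms to the orbit equivalence relation of a continuous action of a Polish group on a Polish space. Orbit invariants also include isometry types of Polish metric spaces \cite{GK03} and isomorphism types of separable C*-algebras \cite{EFPRTT}.

The basic obstruction to \emph{complete} orbit invariants is $E_1$, the relation of eventual equality on $(2^\omega)^\omega$. By a theorem of Kechris and Louveau \cite[Theorem 4.2]{KL97}, it has no Borel reduction to an orbit equivalence relation. However, $E_1$ has an abundance of incomplete orbit invariants. Shani \cite{Sha21} found $\mathfrak b$ many Borel homomorphisms from $E_1$ to $E_0$ (eventual equality on $2^\omega$) which together separate all $E_1$-classes, and which continue to do so after adding a Cohen real. Here $\mathfrak b$ is the bounding number.

This raises two questions about the equivalence relations which lie beyond Polish group actions. Which of them have nontrivial orbit invariants? Is there one which has none? This paper answers both.

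\subsection{A test for orbit invariants}
Let $X$ be a standard Borel space and $\I$ a proper $\sigma$-ideal on $X$, generated by Borel sets. Call a set \textbf{large} if its complement is in $\I$. The ideal is \textbf{ccc} if every family of pairwise disjoint Borel sets outside $\I$ is countable. The main examples are the meager sets of a Polish space and the null sets of a Borel probability measure.

\begin{defn}\label{defn: ergodic}
Say that $(E,\I)$ is \textbf{$F$-ergodic} if for every large Borel $C\subset X$, every Borel homomorphism from $E\restriction C$ to $F$ sends a large set into one $F$-class. When $F$ is equality on $[0,1]$ we simply say \textbf{ergodic}. Say that $(E,\I)$ has \textbf{no orbit invariants} if it is $F$-ergodic for every orbit equivalence relation $F$.
\end{defn}
For the meager ideal we say that $E$ is generically $F$-ergodic, or \textbf{generically has no orbit invariants}. This covers Baire measurable homomorphisms, since they are Borel on a comeager set.

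Let $\B=[0,1]^\omega$, viewed as a subset of $\ell^\infty$ with the norm $\|a\|=\sup_i|a(i)|$. Continuity and Borel measurability always refer to the product topology of $\B$. Balls, diameters and separability always refer to the norm. Closed balls are closed in the product topology, so a separable norm closed set is Borel.

\begin{defn}
Define $\Esep$ on $\B^\omega$ by letting $u\mathrel{\Esep}v$ if $\set{u_n}{n<\omega}$ and $\set{v_n}{n<\omega}$ have the same norm closure.
\end{defn}
This is a $\mathbf\Pi^0_3$ equivalence relation. On sequences of $\{0,1\}$-valued vectors it is $=^+$, equality of countable sets of reals.

\begin{defn}
A \textbf{gauge} for $(E,\I)$ is a Borel map $\Phi\colon C\to\B$, defined on a large Borel set, which sends each class of $E\restriction C$ to a separable set. It is \textbf{trivial} if it sends some large set to a separable set.
\end{defn}

Our main theorem replaces the quantifier over all Polish groups and all their actions by a single Borel equivalence relation, and then by a condition which mentions no target at all.

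\begin{thm}\label{thm: test}
Let $E$ be an equivalence relation on $X$ and suppose $\I$ is ccc. Consider the statements:
\begin{enumerate}
\item $(E,\I)$ has no orbit invariants;
\item $(E,\I)$ is $\Esep$-ergodic;
\item $(E,\I)$ is ergodic and all of its gauges are trivial.
\end{enumerate}
Then $(1)\iff(2)$ and $(3)\implies(2)$. If $E$ is analytic, all three are equivalent.
\end{thm}
So $\Esep$ plays for arbitrary Polish groups the role that $=^+$ plays for countable structures in Hjorth's theory. The theorem is proved in Section~\ref{sec: test}. The outline of the induction there comes from the proofs of ergodicity with respect to countable structures \cite{Hjo00,KR03}; see also \cite{Sha26} for a recent study of ergodicity and the Friedman--Stanley hierarchy. We replace countable sets by separable ones, using real valued versions of Vaught's transforms. Such transforms are familiar from continuous logic, for example from \cite{CL16}.

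\subsection{Relations with no orbit invariants}
Let $A$ be a countable discrete set with at least two elements. For $x\in A^{\omega\times\omega}$ call $x_m=x(m,\cdot)$ the $m$'th column of $x$. Let $x\mathrel{\EFF}y$ if for all but finitely many $m$, the columns $x_m$ and $y_m$ differ in finitely many places. The classes of $\EFF$ are meager.

\begin{thm}\label{thm: category}
\begin{enumerate}
\item $\EFF$ generically has no orbit invariants. In fact, it is generically $F$-ergodic for every analytic equivalence relation $F$ with $E_1\not\leq_B F$.
\item There is an $F_\sigma$ equivalence relation with meager classes which generically has no orbit invariants.
\item There is no such $K_\sigma$ equivalence relation.
\end{enumerate}
\end{thm}
We know of no earlier example of a Borel equivalence relation with meager classes and no orbit invariants. Rosendal \cite{Ros05} asked whether every $F_\sigma$ equivalence relation is Borel reducible to a $K_\sigma$ one, and Wang \cite{Wan26} recently gave a negative answer. The relation in part (2) fails this in a strong way: all of its Borel homomorphisms to $K_\sigma$ relations are generically constant (Corollary~\ref{cor: Ksigma ergodic}). Parts (1) and (2) are proved in Section~\ref{sec: category}, and part (3) in Section~\ref{sec: Ksigma}.

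The phenomenon also occurs in a classical problem of functional analysis. For a matrix $x$ in the Polish space $\{1,2,\dots\}^{\omega\times\omega}$, put
\begin{equation*}
a^x_k(n)=\prod_{m<k}(n+1)\,x(m,n),\qquad \|\xi\|^x_k=\sum_n|\xi_n|\,a^x_k(n).
\end{equation*}
Let $\lambda(x)$ be the K\"othe space of those $\xi\in\R^\omega$ for which all these norms are finite. As $\sum_n a^x_k(n)/a^x_{k+2}(n)<\infty$, it is a nuclear Fr\'echet space \cite[28.16]{MV97}. The constant matrix $1$ gives the space of rapidly decreasing sequences. (For the descriptive set theory of Fr\'echet spaces, see \cite{BCF25}.)

\begin{thm}\label{thm: Frechet}
The relation ``$\lambda(x)$ and $\lambda(y)$ are isomorphic Fr\'echet spaces'' has meager classes, and generically has no orbit invariants.
\end{thm}
For instance, a Baire measurable assignment of a separable C*-algebra to $\lambda(x)$, which respects isomorphism, produces the same algebra for comeager many $x$.

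For Haar measure we get an exact algebraic answer. Given a subgroup $H$ of an abelian Polish group, let $x\mathrel{E_H}y\iff x-y\in H$. A subgroup is \textbf{Polishable} if it carries a Polish group topology making the inclusion continuous. Ideals on $\omega$ are subgroups of $2^\omega$, and are assumed to contain the finite sets.

\begin{thm}\label{thm: measure}
Let $H$ be any subgroup of a compact metrizable abelian group $K$, and let $\mathcal N$ be the ideal of Haar null sets.
\begin{enumerate}
\item $(E_H,\mathcal N)$ has no orbit invariants if and only if no proper Polishable subgroup of $K$ contains $H$.
\item If $K=2^\omega$ and $H$ is an ideal, this happens if and only if no proper analytic P-ideal contains $H$.
\end{enumerate}
\end{thm}
By work of Solecki \cite{Sol99}, together with \cite{KL97}, an analytic ideal has complete orbit invariants exactly when it is a P-ideal. Part (2) is the counterpart of this result for homomorphisms.

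\subsection{Classification by sequences of orbits}
The following is modeled on the generically absolute classifications of \cite{Sha21}. We allow arbitrary orbits as the entries of an invariant, and so give up the locality required there.

\begin{defn}
A \textbf{generic classification by orbits} of a Borel equivalence relation $E$ is a family of Borel homomorphisms $f_i$ from $E$ to orbit equivalence relations $F_i$ such that
\begin{equation*}
x\mathrel{E}y\iff\forall i\ f_i(x)\mathrel{F_i}f_i(y)
\end{equation*}
holds in $V$ and in every extension of $V$ by one Cohen real.
\end{defn}

\begin{thm}\label{thm: sequences}
\begin{enumerate}
\item Every $K_\sigma$ equivalence relation has a generic classification by orbits, of length $\mathfrak b$.
\item Some $F_\sigma$ equivalence relation has no generic classification by orbits, of any length.
\end{enumerate}
\end{thm}

Our results are about homomorphisms. They do not decide whether $E_1$ is the only obstruction to Borel \emph{reducibility} to an orbit equivalence relation, as asked in \cite{KL97}, nor the turbulence conjecture of \cite{Sha21}.

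\section{A single test for all Polish group actions}\label{sec: test}

Fix a continuous action of a Polish group $G$ on a Polish space $Y$, with orbit equivalence relation $F$. Let $|g|$ be the distance from $g$ to the identity in a compatible right invariant metric. Then $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$.

Say that $\varphi\colon Y\to[0,1]$ is \textbf{Lipschitz along orbits} if it is Borel and $|\varphi(gy)-\varphi(y)|\leq|g|$ for all $g$ and $y$. For a Borel set $A\subset Y$ define
\begin{equation*}
\rho_A(y)=\inf\Big(\{1\}\cup\set{r>0}{\set{g}{|g|<r\text{ and }gy\in A}\text{ is not meager}}\Big).
\end{equation*}
For an invariant Borel set $Z\subset Y$, write $A\approx_Z A'$ if $\set{g}{gy\in A\triangle A'}$ is meager for every $y\in Z$. This equivalence relation respects complements and countable unions, and $A\approx_Z A\cap Z$.

\begin{lem}\label{lem: rho}
\begin{enumerate}
\item $\rho_A$ is Lipschitz along orbits.
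\item If $A=\bigcup_nA_n$ then $\rho_A=\inf_n\rho_{A_n}$.
\item $Y\setminus A\approx_Y\set{y}{\rho_A(y)>0}$.
\end{enumerate}
\end{lem}
\begin{proof}
Category quantifiers preserve Borel sets \cite[16.1]{Kec95}, so $\rho_A$ is Borel. If non-meager many $g$ with $|g|<r$ satisfy $g(hy)\in A$, then the products $gh$ witness that $\rho_A(y)\leq r+|h|$. By symmetry, (1) follows. Part (2) holds because the meager sets form a $\sigma$-ideal.

For (3), fix $y$, and let $O\subset G$ be an open set which differs from $\set{g}{gy\in A}$ by a meager set. Then $\rho_A(gy)>0$ if and only if some neighborhood of $g$ misses $O$, that is, $g\notin\overline O$. Finally, $\overline O\setminus O$ is meager.
\end{proof}

For the next two lemmas assume that $(E,\I)$ is $\Esep$-ergodic. Fix a large Borel set $C$ and a Borel homomorphism $f\colon C\to Y$ from $E\restriction C$ to $F$. Call $Z\subset Y$ \textbf{full} if it is invariant and Borel, and $f^{-1}(Z)$ is large. A countable intersection of full sets is full.

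\begin{lem}\label{lem: separable}
If $\varphi_0,\varphi_1,\dots$ are Lipschitz along orbits, then the pseudometric $\sup_i|\varphi_i(y)-\varphi_i(y')|$ is separable on some full set.
\end{lem}
\begin{proof}
Let $\Phi(y)=\seqq{\varphi_i(y)}{i<\omega}\in\B$. Fix a dense sequence $\seqq{\gamma_n}{n<\omega}$ in $G$ and put $\Psi(y)=\seqq{\Phi(\gamma_ny)}{n<\omega}$. Since $\|\Phi(gy)-\Phi(\gamma_ny)\|\leq|g\gamma_n^{-1}|$, the entries of $\Psi(y)$ are norm dense in $\Phi(G\cdot y)$. So $\Psi$ is a Borel homomorphism from $F$ to $\Esep$. Some $\Esep$-class has a large preimage under $\Psi\circ f$. Its preimage $Z$ under $\Psi$ is full, and $\Phi(Z)$ lies in the separable set coded by this class.
\end{proof}

The key lemma says that, modulo sets which are meager in each orbit, every level of the Borel hierarchy of $Y$ has a countable base.

\begin{lem}\label{lem: base}
For each $1\leq\alpha<\omega_1$ there are a full set $Z$ and a countable family $\mathcal B$ of Borel subsets of $Y$ such that every $\mathbf\Sigma^0_\alpha$ subset of $Y$ is $\approx_Z$-equivalent to a union of members of $\mathcal B$.
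\end{lem}
\begin{proof}
For $\alpha=1$ take $Z=Y$ and a countable base for the topology. Suppose $\alpha>1$. By intersecting the full sets and joining the families from the earlier stages, we get one pair $Z,\mathcal B$ which works for all $\beta<\alpha$. By Lemma~\ref{lem: separable}, the pseudometric
\begin{equation*}
d(y,y')=\sup_{B\in\mathcal B}|\rho_B(y)-\rho_B(y')|
\end{equation*}
is separable on a full set $Z'\subset Z$. Let $\mathcal B'$ be a countable base of open $d$-balls for $(Z',d)$. These balls are Borel sets.

Let $P$ be $\mathbf\Pi^0_\beta$, where $\beta<\alpha$. Then $P\approx_ZY\setminus U$ for some union $U$ of members of $\mathcal B$. By Lemma~\ref{lem: rho}(2), $|\rho_U(y)-\rho_U(y')|\leq d(y,y')$. So $\set{y\in Z'}{\rho_U(y)>0}$ is $d$-open in $Z'$, and is therefore a union of members of $\mathcal B'$. By Lemma~\ref{lem: rho}(3) it is $\approx_{Z'}$-equivalent to $P$. Every $\mathbf\Sigma^0_\alpha$ set is a countable union of such sets $P$, so $Z',\mathcal B'$ work for $\alpha$.
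\end{proof}

We use the ccc only through the following consequence of Marczewski's theorem (see \cite[29.13]{Kec95}): each analytic subset of $X$ differs from a Borel set by a set in $\I$. Hence a map into a standard Borel space which is measurable for the $\sigma$-algebra generated by the analytic sets is Borel on a large Borel set. The next argument is from \cite[7.1.2]{BK96}.

\begin{lem}\label{lem: rank}
Suppose $\I$ is ccc and $f\colon C\to Y$ is Borel, with $C$ large and Borel. There are $\alpha<\omega_1$ and a large Borel $C'\subset C$ such that the orbit $G\cdot f(x)$ is $\mathbf\Sigma^0_\alpha$ for all $x\in C'$.
\end{lem}
\begin{proof}
Let $G_x$ be the stabilizer of $f(x)$. For open $O\subset G$, the set $\set{x}{G_x\cap O\neq\emptyset}$ is analytic. So on some large Borel $C'\subset C$, the map $x\mapsto G_x$ into the Effros space of closed subsets of $G$ is Borel. Let $s$ be a Borel selector for the non-empty closed subsets of $G$. The map $(x,g)\mapsto(x,gf(x))$ is injective on the Borel set $\set{(x,g)\in C'\times G}{s(gG_x)=g}$. Its image, $\set{(x,y)}{x\in C'\text{ and }y\in G\cdot f(x)}$, is therefore Borel. Fixing a Polish topology on $X$, this image is $\mathbf\Sigma^0_\alpha$ for some $\alpha$, and so are its sections.
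\end{proof}

\begin{proof}[Proof of $(1)\iff(2)$ in Theorem~\ref{thm: test}]
$\Esep$ is Borel reducible to an orbit equivalence relation (Proposition~\ref{prop: Esep orbit}), so (1) implies (2).

Assume (2), and let $f$ be a homomorphism as above. Take $\alpha$ and $C'$ from Lemma~\ref{lem: rank}, and then $Z$ and $\mathcal B$ from Lemma~\ref{lem: base}. Let $O\subset Z$ be an orbit which is $\mathbf\Sigma^0_\alpha$. It is $\approx_Z$-equivalent to a union of members of $\mathcal B$. One of these members, $B_O$, then has the property that for $y\in Z$,
\begin{equation*}
\set{g}{gy\in B_O}\text{ is not meager}\iff y\in O.
\end{equation*}
The map $O\mapsto B_O$ is injective, so there are only countably many such orbits. Thus $f$ sends the large Borel set $C'\cap f^{-1}(Z)$ into countably many orbits, each of which is Borel. Since equality on $[0,1]$ reduces to $\Esep$, the pair $(E,\I)$ is ergodic. So one of these orbits has a large preimage.
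\end{proof}

\begin{remark}
When $F$ is Borel, its orbits already have bounded Borel rank. So for every $\sigma$-ideal, ccc or not, $\Esep$-ergodicity implies ergodicity with respect to all Borel orbit equivalence relations.
\end{remark}

We turn to gauges. If $f$ is a Borel homomorphism from $E\restriction C$ to $\Esep$, then each coordinate $x\mapsto f(x)_n$ is a gauge. The implication $(3)\implies(2)$ is therefore a special case of the following.

\begin{lem}\label{lem: coordinates}
Suppose $(E,\I)$ is ergodic, $C$ is large and Borel, and $f$ is a Borel homomorphism from $E\restriction C$ to $\Esep$ whose coordinates are trivial gauges. Then $f$ sends a large set into one $\Esep$-class.
\end{lem}
\begin{proof}
There is a separable norm closed $S\subset\B$ such that the Borel set $C'$ of those $x$ with all $f(x)_n$ in $S$ is large. Let $\set{s_j}{j<\omega}$ be norm dense in $S$. The functions $x\mapsto\inf_n\|s_j-f(x)_n\|$ are Borel and invariant, so they are all constant on one large set. For $x\in C'$, their values determine the norm closure of $\set{f(x)_n}{n<\omega}$.
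\end{proof}

For the last implication we use the $\mathbb G_0$-dichotomy of Kechris, Solecki and Todorcevic \cite[Section 6]{KST99}. There is a graph $\mathbb G_0$ on $2^\omega$, whose components are the $E_0$-classes, which has no countable Borel coloring. It maps by a continuous homomorphism into every analytic graph on a Polish space which has no countable Borel coloring.

\begin{proof}[Proof of $(2)\implies(3)$ for analytic $E$]
Ergodicity was noted above. Let $\Phi\colon C\to\B$ be a gauge. The set
\begin{equation*}
R=\set{(x,\Phi(y))}{x,y\in C\text{ and }x\mathrel{E}y}
\end{equation*}
is analytic, and its sections $R_x$ are separable. For $k\geq1$, consider the analytic graph on $X\times\B$ which joins $(x,a)$ to $(x,b)$ when $a,b\in R_x$ and $\|a-b\|>1/k$.

Suppose $\mathbb G_0$ maps continuously into this graph. The first coordinate of the map is constant on $E_0$-classes, so it has a constant value $x$. Covering $R_x$ by countably many closed balls of radius $1/(2k)$ now gives a countable Borel coloring of $\mathbb G_0$, which is impossible.

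So for each $k$, $R$ is a countable union of analytic sets whose sections have diameter at most $1/k$. Uniformize each of these sets by the Jankov--von Neumann theorem \cite[18.1]{Kec95}, using the value $\Phi(x)$ where the section is empty. We obtain maps $u_n\colon C\to\B$ such that $\set{u_n(x)}{n<\omega}$ is a norm dense subset of $R_x$ for each $x\in C$. On a large Borel set all the $u_n$ are Borel, and there they form a homomorphism to $\Esep$. By (2), the norm closure of $R_x$ is the same for all $x$ in a large set. This closure is separable and contains $\Phi(x)$, so $\Phi$ is trivial.
\end{proof}

\section{Generic ergodicity}\label{sec: category}

Turbulence asks that one can move densely in an open set by finitely many small steps. The following lemma asks for two small steps, taken in two different groups. The order of the quantifiers is essential: the second group may depend on the size of the first step.

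\begin{lem}\label{lem: two steps}
Let $H$ be a dense subgroup of an abelian Polish group $X$, and let $\Gamma\subset H$ be Polishable. Suppose that for each neighborhood $V$ of $0$ in $\Gamma$ there is a Polishable $\Delta\subset H$ such that
\begin{center}
for each neighborhood $W$ of $0$ in $\Delta$, $\overline{V+W}$ is a neighborhood of $0$ in $X$.
\end{center}
Then $E_H$ generically has no orbit invariants.
\end{lem}
Neighborhoods in $\Gamma$ and $\Delta$ refer to their own Polish topologies.
\begin{proof}
As $H$ is dense, $E_H$ is generically ergodic. By Theorem~\ref{thm: test} it suffices to show that a given gauge $\Phi\colon C\to\B$ is trivial. We may assume that $C$ is a dense $G_\delta$ and $\Phi$ is continuous. Then $d(x,y)=\|\Phi(x)-\Phi(y)\|$ is lower semicontinuous on $C\times C$. Fix $\epsilon>0$.

\begin{claim}\label{claim: small steps}
Let $\Lambda\subset H$ be Polishable and $U\subset X$ open and non-empty. There are a non-empty open $U'\subset U$ and an open neighborhood $V$ of $0$ in $\Lambda$ such that $d(x,x+v)\leq\epsilon$ whenever $x\in U'\cap C$, $v\in V$ and $x+v\in C$.
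\end{claim}
\begin{proof}
Let $\seqq{V_k}{k<\omega}$ be a base of open neighborhoods of $0$ in $\Lambda$. The sets
\begin{equation*}
P_k=\set{y\in C}{d(y,y+v)\leq\epsilon\text{ for all }v\in V_k\text{ with }y+v\in C}
\end{equation*}
are coanalytic, so they have the Baire property. By the Kuratowski--Ulam theorem, for comeager many $x$ the set $\Lambda_x=\set{g\in\Lambda}{x+g\in C}$ is a dense $G_\delta$ in $\Lambda$. Fix such an $x$. Since $\Phi(x+\Lambda_x)$ is separable, $\Lambda_x$ is covered by countably many relatively closed sets, on each of which $g\mapsto\Phi(x+g)$ has an image of diameter at most $\epsilon$. The union of their relative interiors is comeager in $\Lambda$, and for $g$ in this union, $x+g\in\bigcup_kP_k$.

By Kuratowski--Ulam again, $\bigcup_kP_k$ is comeager. So some $P_k$ is comeager in a non-empty open $U'\subset U$. Let $V=V_k$. Given $x$ and $v$ as in the claim, approximate $x$ by points of $P_k\cap(C-v)$ and use lower semicontinuity.
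\end{proof}

Let $U_0\subset X$ be open and non-empty. The claim for $\Gamma$ gives $U_1\subset U_0$ and $V$. Take $\Delta$ for this $V$. The claim for $\Delta$ gives $U_2\subset U_1$ and $W$, and by shrinking both we may assume that $U_2+W\subset U_1$. Fix countable dense sets $V'\subset V$ and $W'\subset W$ containing $0$, and a point $x\in U_2$ with $x+W'+V'\subset C$. For $w\in W'$ and $v\in V'$,
\begin{equation*}
d(x,x+w+v)\leq d(x,x+w)+d(x+w,x+w+v)\leq2\epsilon.
\end{equation*}
The closure of $x+W'+V'$ is a neighborhood of $x$. By lower semicontinuity, $d(x,y)\leq2\epsilon$ for all $y\in C$ in this neighborhood.

Since $U_0$ was arbitrary, there is a dense open set $O_\epsilon$ such that $\Phi(O_\epsilon\cap C)$ is covered by countably many closed balls of radius $2\epsilon$. So $\Phi$ sends the comeager set $C\cap\bigcap_kO_{1/k}$ to a separable set.
\end{proof}

For a countable abelian group $A$ and $X=A^{\omega\times\omega}$, consider the closed subgroups
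\begin{equation*}
\Delta_m=\set{x}{x_j=0\text{ for all }j\geq m},\qquad X_m=\set{x}{x_j=0\text{ for all }j<m}.
\end{equation*}
Then $X$ is the topological direct sum of $\Delta_m$ and $X_m$.

\begin{prop}\label{prop: FinFin}
$\EFF$ generically has no orbit invariants.
\end{prop}
\begin{proof}
Give $A$ the structure of an abelian group. Let $\Gamma$ be the group of matrices whose columns are all finitely supported, topologized as a product of countable discrete groups. Then $\EFF=E_H$ for $H=\bigcup_m(\Gamma+\Delta_m)$. A neighborhood $V$ of $0$ in $\Gamma$ contains some $\Gamma\cap X_m$, which is dense in $X_m$. So for any neighborhood $W$ of $0$ in $\Delta_m$, $\overline{V+W}$ contains $W+X_m$. Now apply Lemma~\ref{lem: two steps}.
\end{proof}

To get an $F_\sigma$ example we need a much smaller $\Gamma$. We will let one entry in column $m$ code an arbitrary finite change in the later columns, and charge only $2^{-m}$ for that entry.

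\begin{proof}[Proof of Theorem~\ref{thm: category}(2)]
Let $A$ be a countably infinite vector space over the field with two elements, and $X=A^{\omega\times\omega}$. Fix linear maps $\theta_q\colon A\to A$, for $q\in\omega\times\omega$, such that $a\mapsto\langle\theta_q(a)\rangle_q$ is an isomorphism of $A$ onto the space of finitely supported matrices. Write $(m,k)\prec(j,l)$ if $m<j$ and $m+k<j+l$. Each $q$ has finitely many $\prec$-predecessors. Define $T\colon X\to X$ by
\begin{equation*}
(Tx)(q)=x(q)+\sum_{p\prec q}\theta_q(x(p)).
\end{equation*}
Solving for $x$ one column at a time shows that $T$ is an automorphism of the topological group $X$, and that $T(X_m)=X_m$ for all $m$.

Let $\nu(x)=\sum_m2^{-m}|\supp x_m|$ and $S=\set{x}{\nu(x)<\infty}$. The function $\nu$ is lower semicontinuous, and $\nu(x)<2^{-m}$ implies $x\in X_{m+1}$. So $\nu(x-y)$ is a complete metric on $S$, for which the inclusion into $X$ is continuous. The finitely supported matrices are dense in $S$. Thus $S$ is Polishable, and so is $\Gamma=T(S)$. Our subgroup is
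\begin{equation*}
H=\bigcup_m(\Gamma+\Delta_m).
\end{equation*}
It is dense, as it contains each $\Delta_m$.

We show that $H$ is a meager $F_\sigma$. Note that $S=(S\cap\Delta_m)+(S\cap X_m)$, and that $S\cap\Delta_m$ is countable. For each $r$, the set $S_{m,r}=\set{x\in X_m}{\nu(x)\leq r}$ is closed and nowhere dense in $X_m$. Hence so is $T(S_{m,r})$, and $\Delta_m+T(S_{m,r})$ is closed and nowhere dense in $X$. The group $H$ is a countable union of translates of these sets. So $E_H$ is $F_\sigma$ and its classes are meager.

It remains to check the hypothesis of Lemma~\ref{lem: two steps}. Given a neighborhood $V$ of $0$ in $\Gamma$, fix $m$ such that $Tx\in V$ whenever $\nu(x)\leq2^{-m}$. Take $\Delta=\Delta_{m+1}$. Given a neighborhood $W$ of $0$ in $\Delta$, fix $k$ such that $W$ contains every member of $\Delta$ which vanishes at all $(j,l)$ with $j+l<m+k$. Let $p=(m,k)$.

Suppose $y$ is finitely supported and vanishes at all $(j,l)$ with $j+l\leq m+k$. Choose $a\in A$ with $\theta_q(a)=y(q)$ for all $q$. Let $e$ be the matrix with entry $a$ at $p$ and zeros elsewhere, and $v=Te\in V$. Then $v(p)=a$, $v(q)=y(q)$ for $q\succ p$, and $v$ is zero elsewhere. It follows that $v$ and $y$ agree on all columns $j>m$, and that both vanish at all $(j,l)$ with $j+l<m+k$. So $y-v\in W$, and $y\in V+W$. Such matrices $y$ are dense in an open subgroup of $X$, as required.
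\end{proof}

\subsection{Targets which do not reduce $E_1$}
The second statement of Theorem~\ref{thm: category}(1) has a direct proof. Combined with the theorem of Kechris and Louveau, it gives another proof of Proposition~\ref{prop: FinFin}.

\begin{proof}[Proof of Theorem~\ref{thm: category}(1)]
Write $Y=A^\omega$ and $X=Y^\omega$. Let $C\subset X$ be a comeager Borel set and $f$ a Borel homomorphism from $\EFF\restriction C$ to an analytic $F$. Suppose that no $F$-class has a comeager preimage. We show that $E_1\leq_BF$.

The preimage of an $F$-class is analytic, and is invariant under finite changes modulo the meager sets. So it is meager. By Kuratowski--Ulam there are dense open sets $D_i\subset X\times X$ such that all pairs $(x,y)\in\bigcap_iD_i$ lie in $C\times C$ and have $F$-inequivalent images. For each $m$ there is a comeager $B_m\subset Y^m\times Y^m$, invariant under finite changes, such that every $D_i$ has a non-empty section over every pair in $B_m$.

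Choose Cantor sets $P_m\subset Y$ so that $\prod_mP_m\subset C$, and so that $(s,t)\in B_m$ whenever $s,t\in\prod_{j<m}P_j$ differ in every coordinate. This is done by the usual fusion of Mycielski. One builds a binary scheme of open sets for each $P_m$, which starts splitting at stage $m$. At each stage there are then only finitely many boxes to shrink into the next dense open sets.

Suppose $x,y\in\prod_mP_m$ differ in every column. We find $(x',y')\in\bigcap_iD_i$ by changing each column of $x$ and $y$ in finitely many places. At step $i$ the first $m_i$ columns have their final values, and they form a pair in $B_{m_i}$. The section of $D_i$ over this pair contains a non-empty basic open set, which restricts finitely many entries, all in the columns below some $m_{i+1}>m_i$. Change these entries accordingly. In the end $f(x)\mathrel{F}f(x')$ and $f(y)\mathrel{F}f(y')$, so $f(x)$ and $f(y)$ are $F$-inequivalent.

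Fix continuous injections $\psi_m\colon(2^\omega)^\omega\to P_m$, and let $\pi(z)$ be the matrix whose $m$'th column is $\psi_m(z_m,z_{m+1},\dots)$. If $z\mathrel{E_1}z'$ then $\pi(z)$ and $\pi(z')$ agree on all but finitely many columns. Otherwise they differ in every column. So $f\circ\pi$ reduces $E_1$ to $F$.
\end{proof}

\section{Nuclear Fr\'echet spaces}\label{sec: Frechet}

Theorem~\ref{thm: Frechet} follows from Proposition~\ref{prop: FinFin} and the next two lemmas. The first shows that each invariant for isomorphism is an invariant for $\EFF$.

\begin{lem}
If $x\mathrel{\EFF}y$ then $\lambda(x)$ and $\lambda(y)$ are isomorphic.
\end{lem}
\begin{proof}
Fix $m$ such that $x_j$ and $y_j$ differ in finitely many places for every $j\geq m$. Define $(D\xi)_n=\xi_n\,a^x_m(n)/a^y_m(n)$. For $k\geq m$, the ratios $a^x_k(n)/a^x_m(n)$ and $a^y_k(n)/a^y_m(n)$ agree for all but finitely many $n$. So $\|D\xi\|^y_k$ and $\|\xi\|^x_k$ are equivalent norms, and $D$ is an isomorphism.
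\end{proof}

The second lemma uses the classical dimension count which underlies the diametral dimension (see \cite{Mit61}).

\begin{lem}
For each $y$, the set of $x$ such that $\lambda(x)$ is isomorphic to $\lambda(y)$ is meager.
\end{lem}
\begin{proof}
For $p<q$ let $N^x_{p,q}(t)$ be the number of $n$ with $a^x_q(n)\leq t\,a^x_p(n)$. This number is finite, and tends to infinity with $t$.

Suppose $T\colon\lambda(y)\to\lambda(x)$ is an isomorphism. There are positive integers $p,q,c$ such that $\|\xi\|^y_0\leq c\|T\xi\|^x_p$ and $\|T\xi\|^x_{p+1}\leq c\|\xi\|^y_q$ for all $\xi$. We claim that
\begin{equation}\tag{$\ast$}
N^y_{0,q}(t)\leq N^x_{p,p+1}(c^2t)\quad\text{for all }t.
\end{equation}
Let $L$ be the span of the unit vectors counted by $N^y_{0,q}(t)$. Each $\eta\in T(L)$ satisfies $\|\eta\|^x_{p+1}\leq c^2t\|\eta\|^x_p$. If $(\ast)$ fails at $t$, then some non-zero $\eta\in T(L)$ vanishes on all the coordinates counted by $N^x_{p,p+1}(c^2t)$. For this $\eta$ we have $\|\eta\|^x_{p+1}>c^2t\|\eta\|^x_p$, a contradiction.

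It now suffices to show that for fixed $p,q,c$, the set of $x$ satisfying $(\ast)$ is nowhere dense. Consider a basic open set which prescribes $k$ entries of $x$. Choose an integer $t$ with $N^y_{0,q}(t)>k$. Give each free entry $x(p,n)$ with $n<c^2t$ a value greater than $c^2t$. Since $a^x_{p+1}(n)/a^x_p(n)=(n+1)x(p,n)$, we have $N^x_{p,p+1}(c^2t)\leq k$ on the resulting open set, so $(\ast)$ fails there.
\end{proof}

\section{Haar measure and Polishable subgroups}\label{sec: measure}

In the presence of an invariant measure, a gauge can be averaged to give an invariant pseudometric on the group.

\begin{proof}[Proof of Theorem~\ref{thm: measure}(1)]
Let $\mu$ be the Haar probability measure. Suppose $H\subset L$ for a proper Polishable $L$. The identity is a homomorphism from $E_H$ to the orbit equivalence relation $E_L$. No coset of $L$ is conull, since $L$ has at least two cosets and they all have the same measure.

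Now suppose that no proper Polishable subgroup contains $H$. Then $H$ is dense, so $(E_H,\mathcal N)$ is ergodic. Let $C$ be a conull Borel set, $f$ a Borel homomorphism from $E_H\restriction C$ to $\Esep$, and $\Phi$ one of the coordinates of $f$, extended by $0$ outside $C$. By Theorem~\ref{thm: test} and Lemma~\ref{lem: coordinates} it suffices to show that $\Phi$ is trivial. For $g\in K$ define
\begin{equation*}
\sigma(g)=\int\|\Phi(x+g)-\Phi(x)\|\,d\mu(x).
\end{equation*}
Then $\sigma(g-h)$ is an invariant pseudometric on $K$. If the norm is replaced by the maximum over finitely many coordinates, the integral is continuous in $g$, since translation is continuous in $L^1(\mu)$. By monotone convergence, $\sigma$ is lower semicontinuous.

Next, $H$ is separable for $\sigma$. To see this, fix $\epsilon>0$. For $h\in H$ and $x\in C\cap(C-h)$, let $n_h(x)$ be the least $n$ with $\|\Phi(x+h)-f(x)_n\|<\epsilon$. Such an $n$ exists because $f$ is a homomorphism. If $\mu\set{x}{n_h(x)\neq n_{h'}(x)}<\epsilon$, then $\sigma(h-h')\leq3\epsilon$. The measurable maps $K\to\omega$ form a separable space under convergence in measure. So $H$ is a countable union of sets of $\sigma$-diameter at most $3\epsilon$.

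Let $d_K$ be a compatible invariant metric on $K$, and $d(g,h)=d_K(g,h)+\sigma(g-h)$. By lower semicontinuity, $d$ is a complete invariant metric on $K$. The $d$-closure of $H$ is separable, so it is a Polishable subgroup. By assumption it is all of $K$. By the open mapping theorem for Polish groups, $d$ induces the original topology. In particular $\sigma(g)\to0$ as $g\to0$.

Let $S_\epsilon$ be the set of $x$ for which $\set{y}{\|\Phi(y)-\Phi(x)\|<\epsilon}$ has positive measure. Choose an open neighborhood $U$ of $0$ on which $\sigma<\epsilon^2$. For $x\notin S_\epsilon$, the average of $\|\Phi(x+g)-\Phi(x)\|$ over $g\in U$ is at least $\epsilon$. By Fubini's theorem, $\mu(K\setminus S_\epsilon)\leq\epsilon$. Since $S_\delta\subset S_\epsilon$ for $\delta<\epsilon$, each $S_\epsilon$ is conull. A $2\epsilon$-separated subset of $\Phi(S_\epsilon)$ gives pairwise disjoint sets of positive measure, so it is countable. Therefore $\Phi(\bigcap_kS_{1/k})$ is separable.
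\end{proof}

For a lower semicontinuous submeasure $\varphi$ on $\omega$, let $\Exh(\varphi)=\set{a}{\lim_n\varphi(a\setminus n)=0}$. Solecki \cite{Sol99} proved that an ideal is an analytic P-ideal if and only if it is Polishable, if and only if it has the form $\Exh(\varphi)$.

\begin{proof}[Proof of Theorem~\ref{thm: measure}(2)]
By part (1) and Solecki's theorem, we only need to show that an ideal $H$ which lies in a proper Polishable subgroup $L$ lies in a proper analytic P-ideal. Fix a bounded compatible invariant metric $d_L$ on $L$. It is complete, as $L$ is abelian. Let
\begin{equation*}
\varphi(a)=\sup\set{d_L(b,\emptyset)}{b\subset a\text{ is finite}}.
\end{equation*}
This is a lower semicontinuous submeasure. For $a\in H$, the inclusion of the compact group $\mathcal P(a)$ into $L$ is a Borel homomorphism, and is therefore continuous. So $a\in\Exh(\varphi)$. If $\omega$ were in $\Exh(\varphi)$, then for every $a\subset\omega$ the sequence $\seqq{a\cap n}{n<\omega}$ would be $d_L$-Cauchy, and so $a$ would be in $L$. Thus $\Exh(\varphi)$ is proper.
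\end{proof}

\begin{ex}
A P-ideal containing $\Fin\times\Fin$ contains a set which is cofinite in each column. The complement of this set is in $\Fin\times\Fin$, so the P-ideal is not proper. Hence $\EFF$, on $2^{\omega\times\omega}$, has no orbit invariants for the product measure either.
\end{ex}

\begin{ex}
The same holds for equality of subsets of $\Q$ modulo the nowhere dense sets. Suppose $\Exh(\varphi)$ contains the nowhere dense sets. Each $q\in\Q$ has punctured neighborhoods of arbitrarily small submeasure. Otherwise there would be disjoint finite sets converging to $q$, with submeasures bounded away from $0$, and their union would be nowhere dense. Taking unions of such neighborhoods, we find dense open sets of arbitrarily small submeasure. Their complements are in $\Exh(\varphi)$, and it follows that $\Q\in\Exh(\varphi)$.
\end{ex}

\section{A classification for $K_\sigma$ equivalence relations}\label{sec: Ksigma}

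Let $E_{\ell^\infty}$ and $E_{c_0}$ be the coset relations of $\ell^\infty$ and $c_0$ on $\R^\omega$. The latter is an orbit equivalence relation. Rosendal \cite[Proposition 19]{Ros05} showed that every $K_\sigma$ equivalence relation is Borel reducible to $E_{\ell^\infty}$. The use of an unbounded family in the next proof is taken from the classification of $E_1$ in \cite[Section 2]{Sha21}.

\begin{proof}[Proof of Theorem~\ref{thm: sequences}]
(1) A Borel reduction remains a reduction in generic extensions, so it suffices to treat $E_{\ell^\infty}$. Fix strictly increasing functions $h_\alpha\in\omega^\omega$, for $\alpha<\mathfrak b$, which are unbounded under eventual domination. Let $w_\alpha(n)$ be the least $j\geq1$ with $n\leq h_\alpha(j)$, and define
\begin{equation*}
c_\alpha(u)=\seqq{u(n)/w_\alpha(n)}{n<\omega}.
\end{equation*}
Since $w_\alpha$ tends to infinity, $c_\alpha$ is a homomorphism from $E_{\ell^\infty}$ to $E_{c_0}$.

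Suppose $u-v$ is unbounded. Choose $n_1<n_2<\cdots$ with $|u(n_j)-v(n_j)|\geq j$. For some $\alpha$ we have $n_j\leq h_\alpha(j)$ for infinitely many $j$. For these $j$, $w_\alpha(n_j)\leq j$. So $c_\alpha(u)-c_\alpha(v)\notin c_0$. An unbounded family stays unbounded after adding a Cohen real, so the argument is valid in that extension too.

(2) Let $E$ on $X$ be the relation from Theorem~\ref{thm: category}(2), and let $f_i$ be Borel homomorphisms from $E$ to orbit equivalence relations. Each $f_i$ maps a dense $G_\delta$ set into one orbit, and by Shoenfield absoluteness this stays true in generic extensions. Let $(x,y)\in X\times X$ be Cohen generic over $V$. Then no $f_i$ separates $x$ from $y$. But $E$ is meager in $X\times X$, so $x$ and $y$ are inequivalent.
\end{proof}

\begin{cor}\label{cor: Ksigma ergodic}
If $E$ generically has no orbit invariants, then $E$ is generically $F$-ergodic for every $K_\sigma$ equivalence relation $F$.
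\end{cor}
\begin{proof}
We may replace $F$ by $E_{\ell^\infty}$. Let $f$ be a Borel homomorphism to $F$, defined on a comeager Borel set. Each $c_\alpha\circ f$ maps a dense $G_\delta$ set into one $E_{c_0}$-class. By the proof above, $f(x)\mathrel{F}f(y)$ for every Cohen generic pair $(x,y)$. So the Borel set $\set{(x,y)}{f(x)\mathrel{F}f(y)}$ is comeager, and by Kuratowski--Ulam it has a comeager section.
\end{proof}

Applied to the identity map, the corollary shows that a $K_\sigma$ relation which generically has no orbit invariants has a comeager class. This proves Theorem~\ref{thm: category}(3).

\section{Further questions}

The averaging in Section~\ref{sec: measure} has no evident counterpart for category.
\begin{question}
Suppose an analytic ideal $H$ lies in no proper analytic P-ideal. Must $E_H$ generically have no orbit invariants?
\end{question}

Turbulent actions show that $\Esep$ cannot be replaced by $=^+$ in Theorem~\ref{thm: test}.
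\begin{question}
Can $\Esep$ be replaced by the Friedman--Stanley jump of $E_{c_0}$, that is, by equality of countable sets of $c_0$-cosets?
\end{question}

\section{Appendix}

Here we verify the fact used for the implication $(1)\implies(2)$ of Theorem~\ref{thm: test}. Code Polish metric spaces by the distances between the terms of a dense sequence. Gao and Kechris \cite{GK03} proved that the resulting isometry relation is Borel reducible to an orbit equivalence relation. (Borel actions of Polish groups may be taken to be continuous, by \cite[5.2.1]{BK96}.)

\begin{prop}\label{prop: Esep orbit}
$\Esep$ is Borel reducible to isometry of Polish metric spaces, and hence to an orbit equivalence relation.
\end{prop}
\begin{proof}
For $u\in\B^\omega$ let $S_u$ be the norm closure of $\set{u_n}{n<\omega}$, with the norm metric. Let $r_i=10^{i+1}$. Form $M_u$ by adding to $S_u$ new points $p_0,p_1,\dots$, with
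\begin{equation*}
d(p_i,a)=r_i+a(i)\ \text{ for }a\in S_u,\qquad d(p_i,p_j)=r_i+r_j\ \text{ for }i\neq j.
\end{equation*}
This is a complete separable metric space, and the distances between the points $u_n$ and $p_i$ are Borel functions of $u$. If $S_u=S_v$ then $M_u=M_v$.

A point of $M_u$ belongs to $S_u$ if and only if it has one distance in $[10,11]$ and another in $[100,101]$. Also, $p_i$ is the only point whose distance from $S_u$ lies in $[r_i,r_i+1]$. So an isometry from $M_u$ onto $M_v$ maps $S_u$ onto $S_v$ and fixes each $p_i$. It therefore preserves every coordinate of every $a\in S_u$, and $S_u=S_v$.
\end{proof}

\end{document}
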